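\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\tay}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Expansions of ergodic integrals on $\Z^d$-covers of translation surfaces without a homogeneous renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We expand to all orders, along every regular orbit, the ergodic integrals of translation flows of bounded type on $\Z^d$-covers whose defining classes are renormalized unipotently. For a self-similar flow we determine exactly which covers have such an expansion. Its leading term has size $T(\log T)^{-D/2}$, where $D\ge d$ is computed from Jordan blocks, and on all other covers the integrals are $O(T^{1-\chi})$ with $\chi>0$. The examples include staircases and wind-tree models in directions that are not self-similar, and one $\Z$-cover on which every rate $T(\log T)^{-\tau}$, $\frac12\le\tau\le\frac32$, occurs.
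\\[3mm]{\it Mathematics Subject Classification.} Primary 37E35, Secondary 37A40, 60F05
\\[1mm]{\it Keywords and phrases.} translation flow, abelian cover, Edgeworth expansion, Maharam measure, rational ergodicity
\end{abstract}

\section{Introduction}

Let $(\phi_t)$ be a conservative ergodic flow preserving an infinite measure $m$. No normalization makes its ergodic integrals converge almost everywhere to a finite non-zero limit \cite[Theorem 2.4.2]{Aa}. One can ask instead for a factorization
\begin{equation}\label{eq:goal}
\int_0^T G(\phi_tx)\,dt=a(T)\,\Phi_T(x)\Big(\int G\,dm+o(1)\Big),
\end{equation}
where $\Phi_T$ has a limit law and does not depend on $G$, and then for the terms hidden in $o(1)$.

We study this question for translation flows on a $\Z^d$-cover $X_\Gamma$ of a compact translation surface $X$ of area one. The cover is given by classes $\Gamma=(\gamma_1,\dots,\gamma_d)$ in $H_1(X,\Sigma;\Z)$, where $\Sigma$ is the set of cone points and marked points. A point is \emph{regular} if its orbit avoids $\Sigma$ in both time directions. This excludes only countably many orbits.

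Formulas like \eqref{eq:goal} were found in \cite{LS} for horocycle flows and in \cite{ADDS} for the infinite staircase. Bruin, Fougeron, Ravotti and Terhesiu \cite{BFRT} consider \emph{self-similar} flows, which satisfy
\begin{equation}\label{eq:renorm}
\psi\circ\phi_t=\phi_{\lambda t}\circ\psi,\qquad 0<\lambda<1,
\end{equation}
for a linear pseudo-Anosov automorphism $\psi$ of $(X,\Sigma)$. They assume that $d\le2$ and that $\psi$ has a lift $\psi_\Gamma$ with zero drift which is \emph{homogeneous}, that is, commutes with the deck transformations. Write $\xi$ for the $\Z^d$-coordinate and $K=\lceil-\log T/\log\lambda\rceil$. For $d=1$ their main theorem is an expansion to all orders with leading term
\begin{equation}\label{eq:BFRT}
\frac{T}{\sigma\sqrt{2\pi K}}\,\exp\Big(-\frac{\xi(\psi_\Gamma^Kx)^2}{2\sigma^2K}\Big)\int G\,dm .
\end{equation}
For $d=2$ they give two correction terms.

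Two recent papers go further. Artigiani, Castorrini, Ravotti and Tumarkin \cite[Theorem E]{ACRT} obtain the leading term for every $d$, at almost every point for each Maharam measure with small parameter. They also require a homogeneous lift, and they ask what happens without self-similarity. Dolgopyat and Sarig \cite{DS} treat all directions of bounded type on the infinite staircase, where they prove local limit theorems and describe the generic points. Bounded rational ergodicity in that case was proved in \cite{ABN}.

We improve on these results in three ways.
\begin{enumerate}[(i)]
\item For self-similar flows we drop every assumption on the lift, including its existence, and find all covers on which an expansion holds. The exponent of $\log T$ is in general not $d/2$.
\item We replace self-similarity by bounded type together with a unipotence condition on $\Gamma$, in every genus and for every $d$.
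\item The expansion has arbitrary order and is uniform over all regular points. It also applies to Maharam measures, with no restriction on the parameter in the setting of \cite{ACRT}.
\end{enumerate}
Directions of bounded type form a null set. Some restriction of this kind is needed, because many covers are non-ergodic in almost every direction \cite{FU}.

The general statement is Theorem~\ref{thm:main}. To state the self-similar case, let $E_\psi\subset H_1(X,\Sigma;\R)$ be the largest invariant subspace on which all eigenvalues of $\psi_*$ are roots of unity. Replace $\psi$ by a power so that $\psi_*$ is unipotent on $E_\psi$. If $\Gamma\subset E_\psi$, put
\begin{equation}\label{eq:D}
F_j=\Big\{u\in\R^d:(\psi_*-1)^{j+1}\sum_iu_i\gamma_i=0\Big\},\qquad
D=\sum_{j\ge0}(2j+1)\dim(F_j/F_{j-1}).
\end{equation}

\begin{thm}\label{thm:intro}
Assume \eqref{eq:renorm} on $X$. Let $X_\Gamma$ be any $\Z^d$-cover, $d\ge1$, and let $G\in C^1(X_\Gamma)$ have compact support. After replacing $\psi$ by a suitable power, let $K=\lceil-\log T/\log\lambda\rceil$.
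\begin{enumerate}[I.]
\item Suppose $\Gamma\subset E_\psi$. For every $N\ge0$, uniformly over regular $x$, as $T\to\infty$,
\[
\int_0^TG(\phi_tx)\,dt=\frac{T}{\sqrt{(2\pi)^d\det V_K}}
\bigg(e^{-|L|^2/2}\Big(\int G\,dm+\sum_{j=1}^Np_j(L)\Big)+O\big(K^{-\frac{N+1}2}\big)\bigg).
\]
Here $\det V_K$ is a polynomial in $K$ of degree $D$, up to an exponentially small error. The vector $L=L_K(x)$, defined in \eqref{eq:L}, converges in distribution on a fundamental domain to a standard Gaussian. The polynomials $p_j$, given by \eqref{eq:pj}, have degree at most $3j$ and coefficients $O(K^{-j/2})$.
\item Suppose $\Gamma\not\subset E_\psi$. Then there is $\chi>0$ such that $\int_0^TG(\phi_tx)\,dt=O(T^{1-\chi})$, uniformly over regular $x$.
\end{enumerate}
\end{thm}

A homogeneous lift gives $D=d$, and Remark~\ref{rmk:hom} recovers \eqref{eq:BFRT}. If $\psi_*$ preserves the span of $\Gamma$ and has Jordan blocks of sizes $n_1,n_2,\dots$ there, then $D=\sum n_i^2$. Without self-similarity the exponent can vary continuously.

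\begin{corollary}\label{cor:rates}
There is a $\Z$-cover of a genus two surface such that, for every $\tau\in[\frac12,\frac32]$, the flow in some direction is boundedly rationally ergodic with return sequence of order $T(\log T)^{-\tau}$.
\end{corollary}

Several ideas in the proof come from earlier work. Fourier analysis on the deck group is used as in \cite{ADDS,BFRT,ACRT}. Towers of bounded type are viewed as an inhomogeneous Markov chain, as in \cite{BU,DS}. Edgeworth expansions for bounded integer-valued functionals of such chains are in \cite{DH}, and complex Perron--Frobenius theory for sequences of operators is in \cite{HK}. The cancellation estimate for twisted matrices and the Erd\H os--Kahane counting argument follow \cite{BS}. For substitutions, eigenvalues of modulus one are known to produce central limit theorems \cite{BBH,PS}, and Jordan blocks to produce powers of the logarithm in the discrepancy \cite{Ad}. The additional difficulty here is that the increments of the chain are unbounded, with different sizes in different directions. We handle it with Lemma~\ref{lem:slow} and with perturbation estimates on shrinking anisotropic domains.

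Section~\ref{sec:covers} introduces the hypotheses, the towers and the examples. Section~\ref{sec:limit} states and proves the general results. The Appendix contains the flat geometry behind the towers.

\section{Abelian covers and unipotent renormalization}\label{sec:covers}

The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line, and $A\asymp B$ means $cA\le B\le CA$.

\subsection{Homology of $\Z^d$-covers under renormalization}

The set $\Sigma$ is finite and non-empty. The intersection pairing between $H_1(X,\Sigma;\Z)$ and $H_1(X\setminus\Sigma;\Z)$ is perfect. We assume that
\[
\zeta:H_1(X\setminus\Sigma;\Z)\to\Z^d,\qquad\zeta(\eta)=(\langle\gamma_i,\eta\rangle)_{i\le d},
\]
is onto. Then $X_\Gamma$ is the connected cover of $X\setminus\Sigma$ with monodromy $\zeta$. Its area measure is $m$ and its deck transformations are $\Delta_k$, $k\in\Z^d$. For $z\in\C^d$ put $\gamma_z=\sum z_i\gamma_i$, so that $z\cdot\zeta(\eta)=\langle\gamma_z,\eta\rangle$.

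We take $\phi_t$ to be the unit speed vertical flow. Let $\ell_t$ be length in the metric $e^{2t}dx^2+e^{-2t}dy^2$. For $\gamma\in H_1(X,\Sigma;\R)$ let
\[
\|\gamma\|_t=\inf\Big\{\sum|a_i|\,\ell_t(s_i):\ \gamma=\sum a_i[s_i],\ s_i\text{ saddle connections}\Big\}.
\]
Our hypotheses are the following.
\begin{itemize}
\item[(B)] \emph{Bounded type.} There is $\kappa>0$ with $\ell_t(s)\ge\kappa$ for all saddle connections $s$ and all $t\ge0$.
\item[(U)] \emph{Unipotence.} There are linearly independent integer classes $c_1,\dots,c_q$ whose real span contains $\Gamma$, such that for each $i$ the $\|\cdot\|_t$-distance from $c_i$ to $\spn_\R(c_1,\dots,c_{i-1})$ is bounded over $t\ge0$.
\end{itemize}
We call $\Gamma$ \emph{bounded} if $\sup_{t\ge0}\|\gamma_i\|_t<\infty$ for all $i$. This is the simplest instance of (U).

\subsection{Towers}\label{sec:towers}

Assume (B). There is no vertical saddle connection, so every infinite half-orbit in $X$ is dense \cite{MT}. Let $\delta_0=\min(1,\kappa/2)$. Identify $(0,\delta_0)$ with a horizontal segment going right from a point of $\Sigma$. Fix an outgoing vertical separatrix and a large number $\Lambda\ge8$. Let $x_n$ be the first point where this separatrix meets $(0,\delta_0\Lambda^{-n})$, and put $I_n=(0,x_n)$.

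Each incoming separatrix, followed backwards, has a first intersection with $I_n$. These points cut $I_n$ into open intervals $I_{n,a}$, numbered from the left by a set $\cA=\{1,2,\dots,|\cA|\}$ independent of $n$. No orbit leaving $I_n$ passes through $x_n$, so the return time to $I_n$ is a constant $h_{n,a}$ on $I_{n,a}$. We obtain a decomposition of $X$ into zippered rectangles. Closing up a return orbit from $I_{n,a}$ inside $I_n$ gives a loop $\eta_{n,a}$, and these loops form a basis of $H_1(X\setminus\Sigma;\Z)$ \cite[Section 4.5]{Y}. Put $|\gamma|_n=\max_a|\langle\gamma,\eta_{n,a}\rangle|$.

\begin{lemma}\label{lem:towers}
For every sufficiently large $\Lambda$ the following hold, uniformly in $n\ge0$.
\begin{enumerate}[(a)]
\item $|I_{n,a}|\asymp\Lambda^{-n}$ and $h_{n,a}\asymp\Lambda^n$.
\item $I_{n+1}\subset I_{n,1}$. Before returning to $I_{n+1}$, an orbit from $I_{n+1,b}$ visits $I_{n,a_1},\dots,I_{n,a_s}$, where the word $a_1\cdots a_s$ depends only on $n$ and $b$. Moreover $s\le C$, $a_1=1$, and every letter occurs at least twice.
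\item $|\gamma|_n\asymp\|\gamma\|_{n\log\Lambda}$. In particular $|\gamma|_{n+1}\asymp|\gamma|_n$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. Fix a lift $\tilde I_0$ of $I_0$, and write $\tilde y\in\tilde I_0$ for the lift of $y$. The lifted rectangles $\{\phi_t\tilde y:y\in I_{0,a},\ 0\le t<h_{0,a}\}$ form a fundamental domain $\cF$, and we set $\xi=k$ on $\Delta_k\cF$. An \emph{observable} is a real function that vanishes outside finitely many translates of $\cF$ and is Lipschitz on each of their rectangles. Compactly supported $C^1$ functions are observables, and so is $1_\cF$.

An \emph{$n$-passage} of \emph{type} $a$ and \emph{position} $k$ is an orbit segment $\{\phi_t\Delta_k\tilde y:0\le t<h_{n,a}\}$ with $y\in I_{n,a}$. A regular orbit is partitioned into $n$-passages. The passage following one of type $a$ and position $k$ has position $k+\zeta(\eta_{n,a})$. We write $\xi_n(x)$ for the position of the $n$-passage containing $x$.

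For $z\in\C^d$ and $u\in\R^d$ put
\[
|z|_n=|\gamma_z|_n=\max_a|z\cdot\zeta(\eta_{n,a})|,\qquad
[u]_n=\max_a\dist\big(u\cdot\zeta(\eta_{n,a}),2\pi\Z\big).
\]
Let $\eps_K$ be the least number such that
\begin{equation}\label{eq:eps}
\max_{n\le K}|u|_n\le\eps_K\Big(\sum_{n\le K}|u|_n^2\Big)^{1/2}\qquad\text{for all }u\in\R^d.
\end{equation}
Always $\eps_K\ge(K+1)^{-1/2}$. If $\Gamma$ is bounded, the $\zeta(\eta_{n,a})$ are bounded integer vectors spanning $\R^d$, so $|u|_n\asymp|u|$ and $\eps_K\asymp K^{-1/2}$.

The next lemma says that a character of $\Z^d$ which is seen at one level is seen at many levels. It replaces the usual aperiodicity assumption.

\begin{lemma}\label{lem:slow}
Assume (B) and (U), and let $\nu=3^{1-q}$. For $K\ge1$ and $u\in\R^d$:
\begin{enumerate}[(a)]
\item $|u|_K\le CK^q|u|$.
\item $\sum_{n\le K}[u]_n^2\ge cK^\nu\max_{n\le K}[u]_n^2$. Consequently $\eps_K\le CK^{-\nu/2}$.
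\item There is a constant $\delta_1>0$ such that, if $u\in[-\pi,\pi]^d$ and $\max_{n\le K}[u]_n<\delta_1$, then $[u]_n=|u|_n$ for all $n\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (U) depends only on the flag spanned by the $c_i$. We may therefore assume that $c_1,\dots,c_i$ is a $\Z$-basis of the integer points of its span, for each $i$.

For every $n$ there are classes $c_i^n\in c_i+\Z c_1+\dots+\Z c_{i-1}$ with $|c_i^n|_n\le C$. Indeed, by (U) and induction on $i$, the class $c_i$ is at bounded $|\cdot|_n$-distance from a real combination of $c_1^n,\dots,c_{i-1}^n$, and rounding the coefficients costs a bounded amount.

Write $\gamma_u=2\pi\sum_iy_i(n)c_i^n$. The integer matrices $(\langle c_i^n,\eta_{n,a}\rangle)_{a,i}$ take finitely many values. Each has an integer left inverse, since its columns are a basis of a primitive sublattice of $\Z^\cA$. Hence
\[
|u|_n\asymp\max_i|y_i(n)|,\qquad[u]_n\asymp\max_i\dist(y_i(n),\Z).
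\]
The same left inverses show that $c_i^n-c_i^{n+1}$, which has bounded $|\cdot|_{n+1}$-norm, is a bounded integer combination of $c_1^{n+1},\dots,c_{i-1}^{n+1}$. So $y_i(n+1)-y_i(n)$ is a bounded integer combination of the $y_l(n)$ with $l>i$. This gives (a).

For (b), put $Y_i(n)=\max_{l\ge i}\dist(y_l(n),\Z)$, $M_i=\max_{n\le K}Y_i(n)$ and $M_{q+1}=0$. We may assume $M_1>0$. Let $i$ be the least index with $M_i\ge K^{3^{i-q}}M_{i+1}$. By minimality,
\[
M_i^2\ge M_1^2K^{-2(3^{1-q}+\dots+3^{i-1-q})}=M_1^2K^{\nu-3^{i-q}}.
\]
Since $|Y_i(n+1)-Y_i(n)|\le CM_{i+1}$, we have $Y_i(n)\ge M_i/2$ for at least $cK^{3^{i-q}}$ values of $n\le K$. Thus $\sum_{n\le K}Y_1(n)^2\ge cK^\nu M_1^2$. Applying this to small multiples of $u$ gives the bound on $\eps_K$.

For (c), the $\zeta(\eta_{0,a})$ generate $\Z^d$, so $|u|\le C[u]_0$ on $[-\pi,\pi]^d$. For small $\delta_1$ this gives $|u|_0<\pi$, and hence $|u|_0=[u]_0$. If $|u|_n=[u]_n<\delta_1$, then $|u|_{n+1}\le C\delta_1<\pi$, so $|u|_{n+1}=[u]_{n+1}$.
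\end{proof}

\subsection{Staircases and wind-tree billiards}\label{sec:ex}

\begin{lemma}\label{lem:affine}
Let $c_1,\dots,c_q$ be independent integer classes whose span contains $\Gamma$. Suppose that for each $t\ge0$ there is an affine automorphism $\Psi_t$ of $(X,\Sigma)$ with $\Psi_{t*}c_i-c_i\in\spn(c_1,\dots,c_{i-1})$ for all $i$, and that $D\Psi_t\cdot\operatorname{diag}(e^{-t},e^t)$ is bounded in $t$. Then (B) and (U) hold, and $\|\gamma\|_t\asymp\|\Psi_{t*}\gamma\|_0$.
\end{lemma}

\begin{proof}
The bounded matrices have determinant $\pm1$, so $\ell_t(s)\asymp\ell_0(\Psi_ts)$. All three claims follow.
\end{proof}

The $(s,1)$-staircases and the two wind-tree models in \cite[Section 2]{BFRT} carry two transverse Dehn multitwists fixing $\Gamma$. Their derivatives generate a non-elementary Fuchsian group. Lemma~\ref{lem:affine} applies, with $\Gamma$ bounded, to every direction whose geodesic ray stays at bounded distance from an orbit of this group. These directions include the Cantor limit set of any convex cocompact Schottky subgroup, whereas only countably many directions are self-similar.

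Unbounded examples already occur over the base $X$ of the $(3,1)$-staircase. Up to scaling, $X$ is a horizontal cylinder made of three unit squares, with the tops of squares $1,2,3$ glued to the bottoms of squares $3,2,1$. It has genus two, and $\Sigma$ is one point. Let $e_j$ be the bottom edge of square $j$. Let $\beta_1,\beta_2$ be the upward core curves of the vertical cylinders, of lengths $2$ and $1$. Put
\[
c_1=\beta_1-2\beta_2=e_1-e_3,\qquad c_2=e_1-e_2 .
\]
Pairing $(c_1,c_2)$ with $\beta_2$ gives $(0,\pm1)$, and $\langle c_1,e_1\rangle=\pm1$. So $(c_1)$, $(c_2)$ and $(c_1,c_2)$ all define connected covers.

Let $D_h,D_v$ be the multitwists with derivatives $\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Both $c_i$ have zero intersection with the horizontal core curve, so $D_h$ fixes them. The map $D_v$ twists once along $\beta_1$ and twice along $\beta_2$, so
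\[
D_{v*}c_1=c_1,\qquad D_{v*}c_2=c_2+c_1 .
\]
For $\psi=D_hD_v$, formula \eqref{eq:D} gives three different exponents.
\begin{itemize}
\item $\Gamma=(c_1)$ is the staircase, and $D=1$.
\item For $\Gamma=(c_2)$ no power of $\psi$ lifts, and $D=3$.
\item For $\Gamma=(c_1,c_2)$ the map $\psi$ lifts, no power has a homogeneous lift, and $D=4$.
\end{itemize}

\begin{lemma}\label{lem:rates}
Let $\Gamma=(c_2)$ and $\tau'\in[0,1]$. In some direction, (B) and (U) hold and $\|c_2\|_t\asymp(1+t)^{\tau'}$.
\end{lemma}

\begin{proof}
Choose signs $s_n=\pm1$ with $b_n:=s_1+\dots+s_n=n^{\tau'}+O(1)$, and let $A_n=D_hD_v^{s_n}$. The derivative of $A_n$ is $\left(\begin{smallmatrix}7&3\\2&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}-5&3\\-2&1\end{smallmatrix}\right)$. Both matrices map the cone $\mathcal C=\{|y|\le|x|/2\}$ into $\mathcal C'=\{|y|\le3|x|/7\}$, multiplying $|x|$ by a factor in $[\frac72,\frac{17}2]$.

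Let $\Psi_n=(A_1\cdots A_n)^{-1}$ and take a unit vector $v\in\bigcap_nD\Psi_n^{-1}\mathcal C$. Then $D\Psi_nv\in\mathcal C'$. Its length is $e^{-t_n}$, where $t_{n+1}-t_n\asymp1$. The vector $D\Psi_n(0,1)$ lies outside $\mathcal C$, so its angle with the line of $D\Psi_nv$ is bounded below. Since area is preserved, its length is $O(e^{t_n})$, and so $\|D\Psi_n\|=O(e^{t_n})$. After rotating $v$ to the vertical, Lemma~\ref{lem:affine} applies, with $\Psi_n$ used for $t_n\le t<t_{n+1}$. Finally $\Psi_{n*}c_2=c_2-b_nc_1$.
\end{proof}

\section{Ergodic integrals and rational ergodicity via twisted matrices}\label{sec:limit}

Assume (B). Fix a compact subset $\mathcal R$ of the linear space $\{r\in\R^d:\sup_n|r|_n<\infty\}$, and let $r\in\mathcal R$. The value $r=0$ is always allowed and corresponds to Lebesgue measure. If $\Gamma$ is bounded, $\mathcal R$ can be any compact subset of $\R^d$.

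Throughout, $G$ is an observable, $x$ is regular, $T$ is large and $K=\lceil\log T/\log\Lambda\rceil$. Constants may depend on $\mathcal R$, $G$ and the order of the expansion, but never on $r$, $x$ or $T$.

\subsection{Main results}

For $y\in I_{n,a}$ the integral $Z_n(z)_a=\int_0^{h_{n,a}}e^{z\cdot\xi(\phi_t\tilde y)}dt$ does not depend on $y$. Near $z=0$ define
\[
P_K(z)=\log\frac{Z_K(r+z)_1}{Z_K(r)_1}.
\]
This is the cumulant generating function of $\xi$ along one reference passage, when time is weighted by $e^{r\cdot\xi}$. Put
\begin{equation}\label{eq:L}
V_K=\operatorname{Hess}P_K(0),\qquad L=V_K^{-1/2}\big(\xi_K(x)+\nabla P_K(0)\big),\qquad
W=\int_0^Te^{r\cdot\xi(\phi_tx)}dt .
\end{equation}

\begin{thm}\label{thm:main}
Assume (B) and (U). Then $u\cdot V_Ku\asymp\sum_{n\le K}\|\gamma_u\|_{n\log\Lambda}^2$, and for every $N\ge0$,
\begin{equation}\label{eq:main}
\int_0^TG(\phi_tx)\,dt=\frac{W}{\sqrt{(2\pi)^d\det V_K}}
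\bigg(e^{-|L|^2/2}\Big(\mu_r(G)+\sum_{j=1}^Np_j(L)\Big)+O(\eps_K^{N+1})\bigg).
\end{equation}
The real polynomials $p_j$ are given by \eqref{eq:pj}. They have degree at most $3j$, the parity of $j$, and coefficients $O(\eps_K^j)$. The functional $\mu_r$ defines a Maharam measure: it is positive and flow invariant, $\mu_r(1_\cF)=1$, and $\mu_r(G\circ\Delta_k)=e^{r\cdot k}\mu_r(G)$. For $r=0$ we have $W=T$ and $\mu_0=m$.
\end{thm}

\begin{rmk}
By uniformity, $r$ may depend on $x$ and $T$. If some $r\in\mathcal R$ gives $L=0$, the odd terms vanish and \eqref{eq:main} is an expansion in powers of $\eps_K^2$ with no Gaussian factor. Thus the theorem also gives precise asymptotics on orbits with large deviations.
\end{rmk}

\begin{thm}\label{thm:rat}
Assume (B) and (U). Take $r=0$ and put $a(T)=T/\sqrt{(4\pi)^d\det V_K}$.
\begin{enumerate}[(i)]
\item On $(\cF,m)$, $L$ converges in distribution to a standard Gaussian vector $\mathcal N$, and $a(T)^{-1}\int_0^TG\circ\phi_t\,dt$ converges in distribution to $2^{d/2}e^{-|\mathcal N|^2/2}\int G\,dm$.
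\item For $m$-a.e.\ $x$, as $T\to\infty$, the error $O(\eps_K^{N+1})$ in \eqref{eq:main} can be replaced by $O\big(e^{-|L|^2/2}\eps_K^{N+1}(1+|L|)^{3N+3}\big)$.
\item The flow is conservative and ergodic. It is boundedly rationally ergodic with return sequence $a(T)$, that is,
\[
\Big\|\int_0^T1_\cF\circ\phi_t\,dt\Big\|_\infty\le Ca(T),\qquad\int_0^Tm(\cF\cap\phi_{-t}\cF)\,dt\sim a(T).
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:power}
Assume (B), and suppose that $\max_i\|\gamma_i\|_t\ge ce^{ct}$ for all $t\ge0$. Then there is $\chi>0$ such that $\int_0^TG(\phi_tx)\,dt=O(T^{1-\chi})$.
\end{thm}

\subsection{Strategy of the proof}

Put $G_z=\sum_ke^{z\cdot k}\,G\circ\Delta_{-k}$. Then $G_z\circ\Delta_k=e^{z\cdot k}G_z$, and Fourier inversion gives
\begin{equation}\label{eq:fourier}
\int_0^TG(\phi_tx)\,dt=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}J(iu)\,du,\qquad J(z)=\int_0^TG_{r+z}(\phi_tx)\,dt .
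\end{equation}
We show that $J$ factorizes near $0$ and is negligible elsewhere. Let $y_{n,a}$ be the midpoint of $I_{n,a}$, and define
\[
Q(z)=\frac{e^{-z\cdot\xi_K(x)-P_K(z)}}{W}\int_0^Te^{(r+z)\cdot\xi(\phi_tx)}dt,\qquad
\alpha_n(z)=\frac1{Z_n(r+z)_1}\int_0^{h_{n,1}}G_{r+z}(\phi_t\tilde y_{n,1})\,dt .
\]
The function $Q$ does not depend on $G$, and $Q(0)=1$. The function $\alpha_n$ does not depend on $x$ or $T$. We write $f\tay j$ for the homogeneous term of degree $j$ in the Taylor series of $f$ at $0$.

\begin{prop}\label{prop:op}
Assume (B). There is $\delta>0$ such that the following hold, with $U_K=\{z\in\C^d:\max_{n\le K}|z|_n<\delta\}$.
\begin{enumerate}[(a)]
\item $P_K$ is holomorphic on $U_K$, and $|P_K\tay j(z)|\le C\delta^{-j}\sum_{n\le K}|z|_n^j$ for all $j\ge1$ and $z\in\C^d$. On $U_K$ we have $Z_K(r+z)_a=Z_K(r)_a\,e^{P_K(z)}v_{K,a}(z)$ with $|v_{K,a}-1|\le\frac12$.
\item $Q$ and $\alpha_K$ are holomorphic and bounded by $C$ on $U_K$, and there
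\[
J(z)=We^{z\cdot\xi_K(x)+P_K(z)}\big(Q(z)\alpha_K(z)+O(\theta^K)\big).
\]
Moreover $|\alpha_{K+1}-\alpha_K|\le C\theta^K$ on $U_{K+1}$. If $r=0$, then $\alpha_K(0)\to\int G\,dm$.
\item $|J(iu)|\le CW\exp\big(-c\sum_{n\le K}[u]_n^2\big)$ for all $u\in\R^d$.
\item $u\cdot V_Ku\asymp\sum_{n\le K}|u|_n^2$ for all $u\in\R^d$.
\end{enumerate}
\end{prop}

The proof is postponed to Section~\ref{sec:op}. We will often use Cauchy's estimate in the following form: if $f$ is holomorphic with $|f|\le A$ on the $\delta$-ball of a norm on $\C^d$, then $|f\tay j(z)|\le A(\|z\|/\delta)^j$.

Under (U), the set $U_n$ contains a Euclidean ball of radius $cn^{-q}$. By (b) and Cauchy's estimate, the coefficients of $\alpha_n\tay j$ then converge exponentially fast. Put
\[
\cD_j(G;z)=\lim_{n\to\infty}\alpha_n\tay j(z),\qquad\mu_r(G)=\cD_0(G).
\]
With $z=V_K^{-1/2}w$, define polynomials $q_j(w)$ by an identity of formal series in $s$, and then $p_j$:
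\begin{equation}\label{eq:pj}
\begin{gathered}
\sum_{j\ge0}s^jq_j(w)=\exp\Big(\sum_{j\ge3}s^{j-2}P_K\tay j(z)\Big)\Big(\sum_{j\ge0}s^jQ\tay j(z)\Big)\Big(\sum_{j\ge0}s^j\cD_j(G;z)\Big),\\
p_j(L)=e^{|L|^2/2}\,q_j(\partial_L)\,e^{-|L|^2/2}.
\end{gathered}
\end{equation}
For instance, $q_0=\mu_r(G)$ and $q_1=\mu_r(G)\big(P_K\tay3(z)+Q\tay1(z)\big)+\cD_1(G;z)$. The observable enters only through the linear functionals $\cD_j$, which do not depend on $x$ or $T$.

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The estimate on $V_K$ is Proposition~\ref{prop:op}(d) together with Lemma~\ref{lem:towers}(c). Write $\eps=\eps_K$. For $z=V_K^{-1/2}w$ with $w\in\C^d$, part (d) and \eqref{eq:eps} give $\sum_{n\le K}|z|_n^2\le C|w|^2$ and $|z|+\max_{n\le K}|z|_n\le C\eps|w|$. Hence, by (a) and (b),
\begin{equation}\label{eq:taylor}
|P_K\tay j(z)|\le C|w|^2(C\eps|w|)^{j-2}\quad(j\ge3),\qquad|Q\tay j(z)|\le C(C\eps|w|)^j .
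\end{equation}
Also $|\cD_j(G;z)|\le C_j(\eps|w|)^j$. The claims on degree, parity and coefficients now follow from \eqref{eq:pj}.

Let $\mathcal M=\{V_K^{-1/2}w:w\in\R^d,\ |w|\le\eps^{-1/4}\}$. For large $K$ we have $\mathcal M\subset[-\pi,\pi]^d$ and $i\mathcal M\subset U_K$.

\textbf{Outside $\mathcal M$.} Let $u\in[-\pi,\pi]^d\setminus\mathcal M$. If $\max_{n\le K}[u]_n\ge\delta_1$, Lemma~\ref{lem:slow}(b) gives $\sum_{n\le K}[u]_n^2\ge cK^\nu$. Otherwise Lemma~\ref{lem:slow}(c) gives
\[
\sum_{n\le K}[u]_n^2=\sum_{n\le K}|u|_n^2\ge c\eps^{-1/2}\ge cK^{\nu/4}.
\]
By Proposition~\ref{prop:op}(c), these $u$ contribute $O(We^{-cK^{\nu/4}})$ to \eqref{eq:fourier}. This is negligible, because $\det V_K$ and $1/\eps$ grow at most polynomially.

\textbf{Inside $\mathcal M$.} For $z=iV_K^{-1/2}w\in i\mathcal M$, Proposition~\ref{prop:op}(b) and \eqref{eq:taylor} give
\[
J(z)=We^{iw\cdot L-|w|^2/2}\big(\Theta(1)+O(\theta^K)\big),\qquad
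\Theta(s)=\exp\Big(\sum_{j\ge3}s^{j-2}P_K\tay j(z)\Big)Q(sz)\alpha_K(sz).
\]
By \eqref{eq:taylor}, $\Theta$ is holomorphic and bounded by $C$ on the disc $|s|\le c\eps^{-1}(1+|w|)^{-3}$. The radius exceeds $2$ for large $K$. Truncate the Taylor series of $\Theta$ at order $N$, and replace $\alpha_K\tay j$ by $\cD_j$ at an exponentially small cost. This yields
\[
\Theta(1)=\sum_{j=0}^Nq_j(iw)+O\big(\eps^{N+1}(1+|w|)^{3N+3}\big).
\]
Insert this in \eqref{eq:fourier}, with $du=(\det V_K)^{-1/2}dw$. Extending the integral to $w\in\R^d$ adds a negligible Gaussian tail. Formula \eqref{eq:main} follows from
\[
\int_{\R^d}e^{iw\cdot L-|w|^2/2}q_j(iw)\,dw=(2\pi)^{d/2}q_j(\partial_L)e^{-|L|^2/2}.
\]

\textbf{The functional $\mu_r$.} Positivity, normalization and scaling hold for each functional $G\mapsto\alpha_n(0)$, hence for $\mu_r$. If $G$ is the derivative along the flow of a smooth compactly supported function, the integral defining $\alpha_n(0)$ is $O(e^{|r|_n})=O(1)$. Since $Z_n(r)_1\to\infty$ by \eqref{eq:omega} below, $\mu_r(G)=0$. This is flow invariance. Finally $\mu_0=m$ by Proposition~\ref{prop:op}(b).
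\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
The function $\xi-\xi_K$ is deck invariant. We may therefore integrate it over the fundamental domain $\{\xi_K=0\}$ instead of $\cF$, which gives
\begin{equation}\label{eq:mgf}
\int_\cF e^{-z\cdot\xi_K}dm=\sum_a|I_{K,a}|Z_K(z)_a=e^{P_K(z)}\sum_a|I_{K,a}|h_{K,a}v_{K,a}(z).
\end{equation}
The last sum is holomorphic and within $\frac12$ of $1$ on $U_K$, and equals $1$ at $0$. By \eqref{eq:taylor} and Cauchy's estimate,
\[
\int_\cF e^{-w\cdot L}dm=\exp\Big(\tfrac12w\cdot w+O\big(\eps_K(1+|w|)^3\big)\Big),\qquad w\in\C^d,\ |w|\le\eps_K^{-1/4}.
\]
Imaginary $w$ gives the convergence of $L$. Then \eqref{eq:main} with $N=0$ gives (i). It also gives the two estimates in (iii), since $\mathbb E\,e^{-|\mathcal N|^2/2}=2^{-d/2}$.

Now take $w$ equal to $\pm2\sqrt{\log K}$ times a coordinate vector. Markov's inequality gives $m(\cF\cap\{|L|^2>4d\log K\})\le CK^{-2}$. A fixed deck transformation changes $L$ by $O(\eps_K)$. By Borel--Cantelli, for a.e.\ $x\in X_\Gamma$ we have $|L|^2\le5d\log K$ for all large $K$. Apply \eqref{eq:main} with an order $N'$ so large that $\eps_K^{N'-N}K^{5d/2}\to0$. Since $\eps_K(1+|L|)^3\to0$, the terms with $N<j\le N'$ have the size stated in (ii). This proves (ii).

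By (ii), for a.e.\ $x$ we have $\int_0^T1_\cF(\phi_tx)\,dt\to\infty$, so the flow is conservative and almost every orbit meets $\cF$. Also $\int_0^TG(\phi_tx)\,dt\big/\int_0^T1_\cF(\phi_tx)\,dt\to\int G\,dm$. For $G$ supported in $\cF$, Hopf's ratio ergodic theorem identifies this limit with the conditional expectation of $G$ on $(\cF,m)$ given the invariant sets. Observables are dense in $L^1(\cF)$, so the flow is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Take $r=0$. For $u\in[-\pi,\pi]^d$, let $k_n\in\Z^\cA$ be a nearest integer vector to $Y_n=(u\cdot\zeta(\eta_{n,a})/2\pi)_a$. By Lemma~\ref{lem:towers}(b), $Y_{n+1}=A_nY_n$ for bounded integer matrices $A_n$. So $k_{n+1}-A_nk_n$ is bounded, and it vanishes if $[u]_n$ is less than some constant $\delta_2>0$.

Let $\Omega$ be the set of $u$ with $\sum_{n\le K}[u]_n^2\le\tau\delta_2^2K$, where $\tau>0$ is small. For $u\in\Omega$, the difference $k_{n+1}-A_nk_n$ is non-zero for at most $\tau K$ values of $n<K$. Hence $k_K$ takes at most $C\sum_{j\le\tau K}\binom KjC^j$ values on $\Omega$. By hypothesis and Lemma~\ref{lem:towers}(c), some $\zeta(\eta_{K,a})$ has length at least $ce^{cK}$. Each value of $k_K$ therefore confines $u$ to a slab of width $Ce^{-cK}$. For small $\tau$, the volume of $\Omega$ is exponentially small in $K$.

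By Proposition~\ref{prop:op}(c), $|J(iu)|/T$ is bounded on $\Omega$ and exponentially small off $\Omega$. Now apply \eqref{eq:fourier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
After an area-preserving linear change of coordinates, the flow is vertical with unit speed and the unstable direction is horizontal. Choose the power of $\psi$ so that it fixes all separatrices, is unipotent on $E_\psi$, and has derivative $\operatorname{diag}(\Lambda,\Lambda^{-1})$ with $\Lambda=\lambda^{-1}$ large. The identity $\ell_{t+\log\Lambda}(s)=\ell_t(\psi s)$ gives (B). The construction of Section~\ref{sec:towers} gives $I_{n,a}=\psi^{-n}I_{0,a}$, so $|\gamma|_n=|\psi_*^n\gamma|_0$.

\textbf{Item II.} Let $\gamma_i\notin E_\psi$. The monic polynomial $f$ of least degree with $f(\psi_*)\gamma_i=0$ has integer coefficients and non-zero constant term, and its roots are not all roots of unity. By Kronecker's theorem it has a root of modulus greater than $1$. So $|\psi_*^n\gamma_i|_0$ grows exponentially, and Theorem~\ref{thm:power} applies.

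\textbf{Item I.} The space $E_\psi$ is rational, so it has an integer basis in which $\psi_*$ is unitriangular. Lemma~\ref{lem:affine} gives (U). Each function $n\mapsto\langle\psi_*^n\gamma_u,\eta_{0,a}\rangle$ is a polynomial $f$ of bounded degree. Such polynomials satisfy $\sum_{n\le K}f(n)^2\ge cK\max_{[0,K]}f^2$ for large $K$, by rescaling to $[0,1]$ and equivalence of norms. Thus $\eps_K\asymp K^{-1/2}$. By Theorems~\ref{thm:main} and~\ref{thm:rat}, only the claim on $\det V_K$ remains.

By Lemma~\ref{lem:poly} below, $\det V_K$ is a polynomial in $K$ plus $O(\theta^K)$. To find its degree, choose a basis $b_1,\dots,b_d$ of $\R^d$ adapted to the flag $(F_j)$, and let $d_i$ be the least $j$ with $b_i\in F_j$. The form $u\cdot V_Ku$ is comparable to $\sum_{n\le K}\|\psi_*^n\gamma_u\|^2$, for any fixed Euclidean norm on homology. Under the substitution $u=\sum_iw_iK^{-d_i-1/2}b_i$, this sum converges to
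\[
\int_0^1\Big\|\sum_iw_i\frac{s^{d_i}}{d_i!}(\psi_*-1)^{d_i}\gamma_{b_i}\Big\|^2ds .
\]
The limit is positive definite in $w$, because $u\mapsto(\psi_*-1)^j\gamma_u$ is injective on $F_j/F_{j-1}$. Hence $\det V_K\asymp K^{\sum(2d_i+1)}=K^D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Use Lemma~\ref{lem:rates} with $\tau'=\tau-\frac12$. Theorem~\ref{thm:main} gives $V_K\asymp K^{2\tau}$, and Theorem~\ref{thm:rat}(iii) applies.
\end{proof}

\begin{rmk}\label{rmk:hom}
Suppose that the power $\psi$ chosen above has a homogeneous lift $\psi_\Gamma$. Then $\psi_*$ fixes $\Gamma$, so $\Gamma$ is bounded and every $r\in\R^d$ is allowed. The lift that maps $\tilde I_1$ onto $\tilde I_0$ sends $(n+1)$-passages to $n$-passages of the same position. Hence $\xi\circ\psi_\Gamma^K=\xi_K+Kl$ for some $l\in\Z^d$.

Also $Z_K(z)=M(z)^KZ_0$ for a single matrix $M(z)$, which is positive for real $z$. Let $\rho(z)$ be its leading eigenvalue, and put $\bar P(z)=\log\frac{\rho(r+z)}{\rho(r)}-z\cdot l$. By perturbation of a simple eigenvalue, $z\cdot\xi_K+P_K(z)$ differs from $z\cdot\xi\circ\psi_\Gamma^K+K\bar P(z)$ by a holomorphic function that is uniformly bounded near $0$. If this difference is moved into $Q$, the proof of Theorem~\ref{thm:main} applies with $\xi\circ\psi_\Gamma^K$ and $K\bar P$ in place of $\xi_K$ and $P_K$.

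For $r=0$, \eqref{eq:mgf} shows that $-\nabla\bar P(0)$ is the drift of $\psi_\Gamma$ and that $\operatorname{Hess}\bar P(0)$ is its asymptotic covariance. With zero drift and $d=1$ we get $V_K=\sigma^2K$ and $L=\xi(\psi_\Gamma^Kx)/(\sigma\sqrt K)$, as in \eqref{eq:BFRT}.
\end{rmk}

\subsection{Twisted matrices and proof of Proposition~\ref{prop:op}}\label{sec:op}

Vectors in $\C^\cA$ carry the maximum norm, and matrices the corresponding operator norm.

\subsubsection{Definition of the matrices}

Let $a_1\cdots a_s$ be the word of $(n,b)$ in Lemma~\ref{lem:towers}(b), and let $k_{b,j}=\sum_{l<j}\zeta(\eta_{n,a_l})$. Then $|z\cdot k_{b,j}|\le C|z|_n$ and
\[
Z_{n+1}(z)_b=\sum_je^{z\cdot k_{b,j}}Z_n(z)_{a_j}.
\]
Since $|r|_n\le C$ and every letter occurs, $Z_{n+1}(r)_b\asymp\max_aZ_n(r)_a$. So the entries of each $Z_n(r)$ are mutually comparable, and for some $c_0>0$,
\begin{equation}\label{eq:omega}
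\omega_{b,j}:=\frac{e^{r\cdot k_{b,j}}Z_n(r)_{a_j}}{Z_{n+1}(r)_b}\in[c_0,1-c_0],\qquad\sum_j\omega_{b,j}=1 .
\end{equation}
Define $B_n(z)_{ba}=\sum_{j:a_j=a}\omega_{b,j}e^{z\cdot k_{b,j}}$. The matrix $B_n(0)$ is stochastic with entries at least $c_0$. As $Z_0$ does not depend on $z$,
\begin{equation}\label{eq:prod}
Z_n(r+z)_a/Z_n(r)_a=\big(B_{n-1}(z)\cdots B_0(z)\mathbf 1\big)_a .
\end{equation}

\textbf{Observables.} For $y\in I_{n,a}$ let $g_n(y)=\int_0^{h_{n,a}}G_{r+z}(\phi_t\tilde y)\,dt$. Define a vector $f_n$ by $f_{n,a}=g_n(y_{n,a})/Z_n(r)_a$. Suppose that $z\in i\R^d$, or that $z\in U_K$ with $\delta$ small. In both cases $|e^{z\cdot k_{b,j}}|\le2$ at all levels $n\le K$.

Two orbits from $I_{n,a}$ cross the same lifted rectangles at distance at most $\Lambda^{-n}$. Their integrals $g_n$ thus differ by at most $C\Lambda^{-n}Z_n(r+\operatorname{Re}z)_a\le C(2/\Lambda)^nZ_n(r)_a$. Since $\Lambda\ge8$, splitting an $(n+1)$-passage into $n$-passages gives
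\begin{equation}\label{eq:f}
g_n(y)/Z_n(r)_a=f_{n,a}+O(4^{-n})\quad(y\in I_{n,a}),\qquad f_{n+1}=B_n(z)f_n+O(4^{-n}).
\end{equation}

\textbf{Orbit segments.} Let $S=\{\phi_tx:0\le t<T\}$. Take the passages of level at most $K$ that are contained in $S$ and are maximal with this property. If such a passage has level $n<K$, the $(n+1)$-passage containing it also contains an endpoint of $S$. Therefore $S$ is a disjoint union of at most $C$ passages of each level $n\le K$ and at most two parts of $0$-passages.

Call the integral of $e^{r\cdot\xi}$ along a segment its \emph{weight}. By Lemma~\ref{lem:towers}(a), $S$ meets at most $C$ consecutive $K$-passages, and these have comparable weights. It also contains a passage of level $K-O(1)$. By \eqref{eq:omega}, each of these $K$-passages has weight comparable to $W$. Hence an $n$-passage of type $a$ and position $k$ that meets $S$ satisfies
\begin{equation}\label{eq:weight}
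e^{r\cdot k}Z_n(r)_a\le C(1-c_0)^{K-n}W,\qquad|z\cdot(k-\xi_K(x))|\le C\sum_{l=n}^K|z|_l .
\end{equation}

\subsubsection{Projective contraction. Proof of Proposition~\ref{prop:op}(a)}

Put $\osc v=\max_{a,b}|v_a-v_b|$. Since the first column of $B_n(0)$ is bounded below by $c_0$, we have $\osc(B_n(0)v)\le(1-c_0)\osc v$. Take $\beta\le\frac14$ small in terms of $c_0$. Then take $\delta$ so small that $|z|_n<\delta$ implies $|e^{z\cdot k_{b,j}}-1|\le\beta^2$, and hence $\|B_n(z)-B_n(0)\|\le\beta^2$.

Write $B_n=B_n(z)$. On the convex set $\mathcal S=\{v:v_1=1,\ \osc v\le\beta\}$ we have $|(B_nv)_1-1|\le2\beta$. The map $\Phi_n(v)=B_nv/(B_nv)_1$ satisfies
\[
\osc\Phi_n(v)\le\frac{(1-c_0)\beta+4\beta^2}{1-2\beta}\le\beta,
\]
so it preserves $\mathcal S$. For $w$ with $w_1=0$,
\begin{equation}\label{eq:contr}
D\Phi_n(v)w=\frac{B_nw-(B_nw)_1\Phi_n(v)}{(B_nv)_1},\qquad
\osc(D\Phi_n(v)w)\le\frac{1-c_0+4\beta}{1-2\beta}\osc w\le\theta\osc w .
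\end{equation}
Let $v_0=\mathbf 1$, $v_{n+1}=\Phi_n(v_n)$ and $\rho_n=(B_nv_n)_1$. The vector in \eqref{eq:prod} equals $\rho_0\cdots\rho_{n-1}v_n$. Thus $P_K=\sum_{n<K}\log\rho_n$ is holomorphic on $U_K$, and the formula for $Z_K(r+z)_a$ holds.

For $l\le n$, let $\rho_{n,l}$ be the value of $\rho_n$ obtained by starting the recursion from $v_l=\mathbf 1$. Put $\rho_{n,n+1}=1$. Then
\begin{equation}\label{eq:R}
P_K=\sum_{0\le l\le n<K}R_{n,l},\qquad R_{n,l}=\log\rho_{n,l}-\log\rho_{n,l+1}.
\end{equation}
The function $R_{n,l}$ is holomorphic on $\{\max_{l\le i\le n}|z|_i<\delta\}$. By \eqref{eq:contr} it is bounded there by $C\theta^{n-l}$. Cauchy's estimate gives $|R_{n,l}\tay j(z)|\le C\theta^{n-l}\delta^{-j}\sum_{i=l}^n|z|_i^j$. For fixed $i$, the sum of $\theta^{n-l}$ over $l\le i\le n$ is at most $(1-\theta)^{-2}$. This proves (a).

\begin{lemma}\label{lem:poly}
In the setting of Theorem~\ref{thm:intro}.I, with $r=0$, every Taylor coefficient of $P_K$ is a polynomial in $K$ plus $O(\theta^K)$.
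\end{lemma}

\begin{proof}
For $r=0$, the construction above makes sense with any complex class $\gamma$ in place of $\gamma_z$. The words and the weights $\omega_{b,j}=h_{n,a_j}/h_{n+1,b}$ do not depend on $n$. So $R_{l+i,l}(\gamma)=R_{i,0}(\psi_*^l\gamma)$.

On $E_\psi\otimes\C$, the function $R_{i,0}$ is $O(\theta^i)$ on a ball of radius $c(i+1)^{-\dim E_\psi}$. Its Taylor coefficients of a fixed degree $j$ therefore decay exponentially in $i$. The class $\psi_*^l\gamma_z$ is polynomial in $l$. Hence, for $K>i$, the sum $\sum_{l<K-i}R_{i,0}\tay j(\psi_*^l\gamma_z)$ is a polynomial in $K$ of bounded degree, with coefficients exponentially small in $i$. By \eqref{eq:R}, $P_K\tay j(z)$ is the sum of these polynomials over $i<K$. Extending the sum to all $i\ge0$ costs $O(\theta^K)$.
\end{proof}

\subsubsection{Factorization. Proof of Proposition~\ref{prop:op}(b)}

Let $z\in U_K$ and $n\le K$. By the definition of $\alpha_n$,
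\[
f_n=\rho_0\cdots\rho_{n-1}(\alpha_nv_n+w_n)\qquad\text{with }(w_n)_1=0 .
\]
Since $|\rho_l|\ge\frac12$, \eqref{eq:f} gives
\[
\alpha_{n+1}=\alpha_n+(B_nw_n)_1/\rho_n+O(2^{-n}),\qquad w_{n+1}=D\Phi_n(v_n)w_n+O(2^{-n}).
\]
By \eqref{eq:contr}, $\|w_n\|+|\alpha_{n+1}-\alpha_n|\le C\theta^n$. In particular $|\alpha_K|\le C$. Using $|v_{n,a}|\ge\frac12$ and \eqref{eq:f} again, we obtain
\begin{equation}\label{eq:g}
g_n(y)=Z_n(r+z)_a\big(\alpha_K(z)+O(\theta^n)\big),\qquad y\in I_{n,a}.
\end{equation}
For $r=z=0$ and $n=K$, integrating \eqref{eq:g} over $I_K$ gives $\int G\,dm=\alpha_K(0)+O(\theta^K)$.

Let $A=W|e^{z\cdot\xi_K(x)+P_K(z)}|$. For an $n$-passage of type $a$ and position $k$ that meets $S$, \eqref{eq:weight} gives
\[
|e^{(r+z)\cdot k}Z_n(r+z)_a|\le C\Big(\frac{(1-c_0)e^{C\delta}}{1-2\beta}\Big)^{K-n}A\le C\theta^{K-n}A,
\]
provided $\beta$ and $\delta$ were chosen small enough. Summing over the decomposition of $S$ gives $|Q|\le C$.

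By \eqref{eq:g}, the integral of $G_{r+z}-\alpha_K(z)e^{(r+z)\cdot\xi}$ over each passage of the decomposition is $O(\theta^n\theta^{K-n}A)$. Over the two parts of $0$-passages it is $O(\theta^KA)$ directly. The total is $O(K\theta^KA)$, which proves (b) after increasing $\theta$.

\subsubsection{Cancellation. Proof of Proposition~\ref{prop:op}(c) and (d)}

Let $B_n=B_n(iu)$ with $u$ real, so that $\|B_n\|\le1$. Row $b$ of $B_nB_{n-1}$ is built from terms whose moduli add up to $1$. Every word begins with the letter $1$. So for each $j\le s$, the entry $(b,1)$ contains a term of modulus at least $c_0^2$ and argument $u\cdot k_{b,j}$.

A letter that realizes the maximum in $[u]_n$ occurs twice, hence at some place $j<s$. The terms with indices $j$ and $j+1$ then make an angle $[u]_n$. Therefore $\|B_nB_{n-1}\|\le1-c[u]_n^2$. Group a product into pairs in the two possible ways and take the geometric mean of the two bounds. This gives
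\begin{equation}\label{eq:cancel}
\|B_{n-1}\cdots B_l\|\le\exp\Big(-c\sum_{l<j<n}[u]_j^2\Big).
\end{equation}

By \eqref{eq:f}, $f_n=\sum_{l\le n}B_{n-1}\cdots B_le_l$ with $\|e_l\|\le C4^{-l}$. The decomposition of $S$ and \eqref{eq:weight} now give
\[
|J(iu)|\le CW\sum_{0\le l\le n\le K}\theta^{\,l+K-n}\exp\Big(-c\sum_{l<j<n}[u]_j^2\Big).
\]
The inner sum omits at most $l+K-n+2$ indices $j\le K$, and $[u]_j\le\pi$. Decrease $c$ so that $\theta e^{c\pi^2}<1$. Restoring the omitted indices and summing the geometric series proves (c).

The upper bound in (d) is (a) with $j=2$. For the lower bound, \eqref{eq:prod} and \eqref{eq:cancel} give $\operatorname{Re}P_K(isu)\le-cs^2\sum_{0<n<K}|u|_n^2$ for small real $s$. Let $s\to0$, and use $|u|_0\asymp|u|_1$ and $|u|_K\asymp|u|_{K-1}$. This completes the proof of Proposition~\ref{prop:op}.

\appendix
\section{Proof of Lemma~\ref{lem:towers}}

Linear recurrence of flows of bounded type goes back to Vorobets \cite{V}. We prove the form that we need. We use the compactness criterion: in a stratum of area one surfaces with marked points, those with no saddle connection shorter than $\kappa$ form a compact set \cite{MT}. Let $X_t$ be $X$ with the metric $\ell_t$.

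\textbf{Short paths.} Consider a path with non-zero holonomy that is closed or has both ends in $\Sigma$. Pulling it tight gives a chain of saddle connections, or a closed geodesic in a cylinder bounded by such a chain. So its $\ell_t$-length is at least $\kappa$ for all $t\ge0$. Suppose the path consists of one horizontal segment of length $w\in(0,\kappa/2]$ and vertical segments of total length $v$. Taking $e^t=\kappa/(2w)$ gives
\begin{equation}\label{eq:wv}
wv\ge\kappa^2/4 .
\end{equation}

\textbf{Hitting times.} We claim that for some $C_0$, every open vertical segment of length $C_0/w$ meets every open horizontal segment of length $w\le1$. If not, rescaling gives surfaces $X_{t_k}$, $t_k\ge0$, each containing a horizontal unit segment disjoint from a vertical segment of length $k$. Pass to a limit surface $Y$. It has no vertical saddle connection, since one would persist in $X_{t_k}$ with horizontal part tending to $0$, contrary to (B).

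Along a subsequence, the vertical segments converge to an infinite vertical path in $Y$. This path meets the singular set at most once, so it contains a dense half-orbit. It therefore crosses the limit of the horizontal segments at a non-singular interior point. Such a crossing persists for large $k$, which is a contradiction.

\textbf{Parts (a) and (b).} In this paragraph the constants do not depend on $\Lambda$. The separatrix reaches $x_n$ within time $C\Lambda^n$, so $|I_n|\ge c\Lambda^{-n}$ by \eqref{eq:wv}. It follows that $h_{n,a}\le C\Lambda^n$, and that each endpoint of $I_{n,a}$ is joined to $\Sigma$ by a vertical segment of length at most $C\Lambda^n$. Then \eqref{eq:wv} gives $|I_{n,a}|\ge c\Lambda^{-n}$. Applied to the loop $\eta_{n,a}$, it gives $h_{n,a}\ge c\Lambda^n$. For large $\Lambda$ we get $I_{n+1}\subset I_{n,1}$ and $h_{n+1,b}\ge2C_0/|I_{n,a}|$, so every letter occurs twice.

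The bound on $s$ follows from (a). The word does not depend on the starting point, because the rectangle over $I_{n+1,b}$ contains no endpoint of any $I_{n,a}$. Indeed, the interior endpoints flow into $\Sigma$ before returning to $I_n$, and $x_n$ lies on no orbit leaving $I_n$.

\textbf{Part (c).} Let $t=n\log\Lambda$. In $X_t$ the loop $\eta_{n,a}$ consists of two segments of bounded length. Two non-parallel segments shorter than $\kappa/2$ meet at most once, by the bound on short paths. Overlaps with a horizontal saddle connection are removed by a small vertical shift of the loop. Cutting into short pieces gives $|\langle s,\eta_{n,a}\rangle|\le C\ell_t(s)$ for every saddle connection $s$. Hence $|\gamma|_n\le C\|\gamma\|_t$.

Conversely, by compactness $X_t$ has a triangulation by saddle connections of bounded length. Its edges contain a basis $(s_i)$ of $H_1(X,\Sigma;\R)$. The matrix $(\langle s_i,\eta_{n,a}\rangle)$ is invertible with bounded integer entries, so its inverse is bounded. The coordinates of $\gamma$ in this basis are therefore $O(|\gamma|_n)$, and $\|\gamma\|_t\le C|\gamma|_n$. \qed

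\begin{thebibliography}{99}
\bibitem{Aa} J.~Aaronson, \emph{An introduction to infinite ergodic theory}, Amer. Math. Soc., 1997.
\bibitem{ABN} J.~Aaronson, M.~Bromberg, H.~Nakada, \emph{Discrepancy skew products and affine random walks}, arXiv:1603.07233.
\bibitem{Ad} B.~Adamczewski, \emph{Symbolic discrepancy and self-similar dynamics}, Ann. Inst. Fourier 54 (2004).
\bibitem{ACRT} M.~Artigiani, R.~Castorrini, D.~Ravotti, Y.~Tumarkin, \emph{Maharam-Pollicott-Ruelle resonances and self-similar translation flows on abelian covers}, arXiv:2607.11482.
\bibitem{ADDS} A.~Avila, D.~Dolgopyat, E.~Duryev, O.~Sarig, \emph{The visits to zero of a random walk driven by an irrational rotation}, Israel J. Math. 207 (2015).
\bibitem{BBH} X.~Bressaud, A.~Bufetov, P.~Hubert, \emph{Deviation of ergodic averages for substitution dynamical systems with eigenvalues of modulus one}, arXiv:1106.2666.
\bibitem{BU} M.~Bromberg, C.~Ulcigrai, \emph{A temporal central limit theorem for real-valued cocycles over rotations}, arXiv:1705.06484.
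\bibitem{BFRT} H.~Bruin, C.~Fougeron, D.~Ravotti, D.~Terhesiu, \emph{On asymptotic expansions of ergodic integrals for $\Z^d$-extensions of translation flows}, arXiv:2402.02266.
\bibitem{BS} A.~Bufetov, B.~Solomyak, \emph{On the modulus of continuity for spectral measures in substitution dynamics}, Adv. Math. 260 (2014).
\bibitem{DH} D.~Dolgopyat, Y.~Hafouta, \emph{Generalized Edgeworth expansions for integer-valued additive functionals of uniformly elliptic Markov chains}, arXiv:2203.15907.
\bibitem{DS} D.~Dolgopyat, O.~Sarig, \emph{Generic points on the staircase and irregularities in uniform distribution}, arXiv:2609.33590.
\bibitem{FU} K.~Fr\c{a}czek, C.~Ulcigrai, \emph{Non-ergodic $\Z$-periodic billiards and infinite translation surfaces}, arXiv:1109.4584.
\bibitem{HK} Y.~Hafouta, Y.~Kifer, \emph{Nonconventional limit theorems and random dynamics}, World Scientific, 2018.
\bibitem{LS} F.~Ledrappier, O.~Sarig, \emph{Unique ergodicity for non-uniquely ergodic horocycle flows}, Discrete Contin. Dyn. Syst. 16 (2006).
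\bibitem{MT} H.~Masur, S.~Tabachnikov, \emph{Rational billiards and flat structures}, Handbook of Dynamical Systems 1A, 2002.
\bibitem{PS} E.~Paquette, Y.~Son, \emph{Birkhoff sum fluctuations in substitution dynamical systems}, arXiv:1505.01428.
\bibitem{V} Ya.~Vorobets, \emph{Planar structures and billiards in rational polygons: the Veech alternative}, Russian Math. Surveys 51 (1996).
\bibitem{Y} J.-C.~Yoccoz, \emph{Interval exchange maps and translation surfaces}, in Homogeneous flows, moduli spaces and arithmetic, Clay Math. Proc. 10, 2010.
\end{thebibliography}

\end{document}
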